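\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Removing Wild Ramification]{Removing Wild Ramification from the Square Root of the Inverse Different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of odd order and let $K$ be a number field. Each weakly ramified $G$-Galois $K$-algebra yields a locally free $\OO_KG$-module, the square root of its inverse different. C. Tsang proved that, over the maximal order of $KG$, the class of every such module also arises from a tame algebra. We give a short proof by twisting the given algebra into a tame one. It uses neither Gauss sums nor a description of the tame classes. One further local argument shows that the conclusion already holds over $\OO_KG$.
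\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a finite abelian group of odd order, and let $K$ be a number field with absolute Galois group $\Omega_K$. The $G$-Galois $K$-algebras $K_h$ are indexed by the elements $h\in\Hom(\Omega_K,G)$, and the inverse different of each has a square root $A_h$. One calls $h$ \emph{weakly ramified} when all second ramification groups of $K_h/K$ vanish. For such $h$, B. Erez \cite{E} showed that $A_h$ is locally free over $\OO_KG$. We thus have two subsets of the locally free class group $\Cl(\OO_KG)$:
\begin{align*}
\mathcal{A}(\OO_KG)&:=\{\cl(A_h): h\text{ is weakly ramified}\},\\
\mathcal{A}^t(\OO_KG)&:=\{\cl(A_h): h\text{ is tame}\}.
\end{align*}

Adapting the work of L. McCulloh \cite{M} on rings of integers, C. Tsang determined the second set in \cite{T1}. In \cite{T2} she asked whether the two sets coincide, and proved the theorem below. Here $\MM(KG)$ is the maximal order of $KG$, and $\Psi:\Cl(\OO_KG)\longrightarrow\Cl(\MM(KG))$ is extension of scalars.

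\begin{thm}\label{equal}
For every number field $K$ and every finite abelian group $G$ of odd order, $\Psi(\mathcal{A}(\OO_KG))=\Psi(\mathcal{A}^t(\OO_KG))$.
\end{thm}

Our aim is a simpler proof. Along the way we also reprove the local theorem of \cite{T2}. We state it for resolvends (see Sections~\ref{notation} and~\ref{prereq}); read modulo $G$, it is \cite[Theorem 1.3]{T2}.

\begin{thm}\label{decomp}
Let $F/\mathbb{Q}_p$ be finite, let $h\in\Hom(\Omega_F,G)$ be wildly and weakly ramified, and let $A_h=\OO_FG\cdot r$. Then
\[
r=\gamma u\theta,
\]
where $\gamma\in\MM(FG)^\times$, where $u$ generates $A_{h^{nr}}$ over $\OO_FG$ for some unramified $h^{nr}$, and where $\theta\in\Theta^t_*(g)$ for some $g\in\Lambda(FG)^\times$.
\end{thm}

The proof in \cite{T2}, which is the only earlier one known to us, has three stages. We keep this outline and replace the argument at each stage.
\begin{enumerate}[(1)]
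\item \emph{Wild resolvents are units.} In \cite{T2} this is proved by cases, one quoted from \cite{T1} and another handled with valuations of Gauss sums. We obtain it by factoring a polynomial (Section~\ref{val}).
\item \emph{Wild resolvends decompose.} In \cite{T2} the extension is broken into pieces of degree $p$, and a normal basis generator is built for each. We use a single product indexed by a finite field (Section~\ref{dec}). Its shape was suggested by the resolvents in \cite[Section 5.1]{T2}.
\item \emph{Passage to number fields.} Here \cite{T2} relies on the computation of tame local generators and the characterization of $\mathcal{A}^t(\OO_KG)$ in \cite{T1}. We need neither. We twist $h$ into a tame homomorphism and compare the two lattices by self-duality (Section~\ref{glob}). The use of primes in ray classes to choose the twist is borrowed from \cite[Section 6]{M}.
\end{enumerate}
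No result of \cite{M}, \cite{T1} or \cite{T2} is assumed. Apart from the local freeness needed to state Theorem~\ref{equal}, we use basic facts on ramification groups, weak approximation, and Dirichlet's theorem for ray classes.

The proof of Theorem~\ref{equal} ends with Section~\ref{glob}. Section~\ref{refine} is a supplement, in which we show that one may take $\gamma=1$ in Theorem~\ref{decomp}. This answers Tsang's question.

\begin{thm}\label{strong}
For every weakly ramified $h\in\Hom(\Omega_K,G)$ there are a tame $h'\in\Hom(\Omega_K,G)$ and an $\OO_KG$-isomorphism $A_{h'}\simeq A_h$ respecting the trace forms. In particular, $\mathcal{A}(\OO_KG)=\mathcal{A}^t(\OO_KG)$.
\end{thm}

This was proved in \cite{T1,T3} when each wild prime is unramified over $\mathbb{Q}$ and has prime ramification index in $K_h/K$. We are not aware of an earlier proof in general.

\section{Notation and Conventions}\label{notation}

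The group $G$ is always finite, abelian and of odd order. Homomorphisms from Galois groups are continuous. The letter $F$ stands for a number field or a finite extension of $\mathbb{Q}_p$; in the second case we call $F$ \emph{local}. We fix an algebraic closure $F^c$, with ring of integers $\OO_{F^c}$, and compatible primitive roots of unity $\zeta_n\in F^c$.

The group $\Omega_F:=\Gal(F^c/F)$ acts on $F^cG$ through the coefficients. Group homomorphisms, and in particular characters $\chi:G\longrightarrow(F^c)^\times$, are extended linearly to group algebras. We write $x\mapsto\overline{x}$ for the extension of $s\mapsto s^{-1}$. An element of $FG$ lies in $\MM(FG)^\times$ exactly when all of its character values lie in $\OO_{F^c}^\times$.

For $F$ local, $v_F$ is the valuation of $F^c$ with $v_F(F^\times)=\mathbb{Z}$. For $x\in F^cG$, we let $v_F(x)$ be the least valuation of a coefficient of $x$, so that $v_F(xy)\geq v_F(x)+v_F(y)$.

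For each finite prime $\pp$ of $K$ we fix an embedding $K^c\subset K_\pp^c$. We put $v_\pp:=v_{K_\pp}$, and write $h_\pp$ for the restriction of $h$ to $\Omega_{K_\pp}$.

\section{Prerequisites}\label{prereq}

This section sets up resolvends and the Stickelberger transpose. Both come from \cite{M}, and their adaptation to $A_h$ comes from \cite{T1}.

\subsection{Resolvends and Self-Duality}

Let $h\in\Hom(\Omega_F,G)$ and let $F^h$ be the fixed field of $\ker(h)$. The algebra $F_h$ consists of the maps $a:G\longrightarrow F^c$ with $\omega(a(s))=a(h(\omega)s)$ for all $\omega$ and $s$. These take values in $F^h$, and $A_h$ consists of those with values in the square root of the inverse different of $F^h/F$. Both constructions commute with completion.

We identify $a$ with its \emph{resolvend} $\sum_s a(s)s^{-1}$. As an $FG$-module, then,
\[
F_h=\{x\in F^cG:\omega(x)=x\,h(\omega)\text{ for all }\omega\in\Omega_F\}.
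\]
Products of resolvends are taken in $F^cG$, so $F_hF_f\subset F_{hf}$ and $\overline{F_h}=F_{h^{-1}}$. The trace form of $F_h$ sends $(x,y)$ to the coefficient of $1$ in $x\overline{y}$. As $A_h$ is $G$-stable and is its own dual for this form, we have
\begin{equation}\label{dual}
A_h=\{x\in F_h: x\overline{A_h}\subset\OO_FG\}.
\end{equation}

\begin{prop}\label{basic}
Let $F$ be local and let $h\in\Hom(\Omega_F,G)$ be weakly ramified.
\begin{enumerate}[(a)]
\item If $h$ is tame, then $A_h=\{x\in F_h:v_F(x)>-1/2\}$. If $h$ is unramified, then $A_h\subset\OO_{F^c}G$.
\item If $h$ is wild, then $A_h=\{x\in F_h:v_F(x)>-1\}$, and the inertia group of $F^h/F$ is an elementary abelian $p$-group.
\item The $\OO_FG$-module $A_h$ is free of rank one.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Gamma_i$ be the lower ramification groups of $F^h/F$ and let $e:=|\Gamma_0|$. The value group of $F^h$ is $\frac1e\mathbb{Z}$. By Hilbert's formula \cite[Chapter IV, Proposition 4]{S}, the square root of the inverse different has valuation $-(e+|\Gamma_1|-2)/(2e)$. This gives (a).

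In an abelian extension, $\Gamma_i\neq\Gamma_{i+1}$ forces $[\Gamma_0:\Gamma_1]$ to divide $i$ \cite[Chapter IV, Proposition 9, Corollary 2]{S}. In the wild case $\Gamma_1\neq\Gamma_2=1$, so $\Gamma_0=\Gamma_1$ and the valuation above is $-1+1/e$. Since $\Gamma_1/\Gamma_2$ embeds in the additive group of the residue field, (b) follows.

Part (c) is the theorem of Erez \cite[Theorem 1]{E} in its local form; see also \cite[Theorem 1.1]{J}.
\end{proof}

\begin{lem}\label{duality}
Let $F$ be local and let $h,f\in\Hom(\Omega_F,G)$.
\begin{enumerate}[(a)]
\item If $A_h=\OO_FG\cdot r$, then $r\overline{r}\in(\OO_FG)^\times$.
\item If $\theta\in F_f$ satisfies $\theta\overline{\theta}=1$ and $\theta A_h\subset A_{hf}$, then $\theta A_h=A_{hf}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $c\in FG$, equation (\ref{dual}) applied to $cr$ says that $c\in\OO_FG$ if and only if $cr\overline r\in\OO_FG$. So multiplication by $r\overline r$ is injective on $FG$, hence bijective, and it maps $\OO_FG$ onto itself. This proves (a).

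For (b), let $x\in A_{hf}$. Then $(\overline\theta x)\overline{A_h}=x\overline{\theta A_h}\subset\OO_FG$, so $\overline\theta x\in A_h$ by (\ref{dual}).
\end{proof}

\subsection{The Stickelberger Transpose as a Product}

For $s\in G$ of order $n$ and $y\in(F^c)^\times$, put
\begin{equation}\label{symbol}
[y,s]:=\frac1n\sum_{|j|<n/2}y^j\sum_{i=0}^{n-1}\zeta_n^{-ij}s^i\in F^cG.
\end{equation}
Equivalently, $\chi([y,s])=y^j$ whenever $\chi(s)=\zeta_n^j$ and $|j|<n/2$. In particular $[y,1]=1$.

Let $G(-1)$ be $G$ with the action $\omega\cdot s:=s^{\kappa(\omega^{-1})}$ of $\Omega_F$, where $\kappa$ is the cyclotomic character. We have
\begin{equation}\label{rules}
\begin{gathered}
{}[yy',s]=[y,s][y',s],\qquad [\zeta_n,s]=s,\qquad \overline{[y,s]}=[y,s]^{-1},\\
\omega([y,s])=[\omega(y),\omega\cdot s].
\end{gathered}
\end{equation}
The first three rules are seen on characters, and the last from (\ref{symbol}).

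Let $\Lambda(FG):=\Map_{\Omega_F}(G(-1),F^c)$. For $g\in\Lambda(FG)^\times$, define
\[
\Theta^t_*(g):=\Big\{\prod_{s\in G}[y_s,s]\ :\ y_s^{|s|}=g(s)\text{ for all }s\in G\Big\}.
\]
By (\ref{rules}), this is an $\Omega_F$-stable coset of $G$ in $(F^cG)^\times$, and it is multiplicative in $g$. Hence each $\theta\in\Theta^t_*(g)$ lies in $F_f$ for a unique $f\in\Hom(\Omega_F,G)$. It also satisfies $\theta\overline\theta=1$. Evaluating on characters, one recognizes $\Theta^t_*$ as the modified Stickelberger transpose of \cite{T1,T2}.

\section{Local Wild Resolvents Are Units}\label{val}

The following is \cite[Theorem 4.1]{T2} for groups of odd order.

\begin{thm}\label{units}
Let $F$ be local, let $h\in\Hom(\Omega_F,G)$ be wildly and weakly ramified, and let $A_h=\OO_FG\cdot r$. Then $\chi(r)\in\OO_{F^c}^\times$ for every character $\chi$ of $G$.
\end{thm}
\begin{proof}
By Lemma~\ref{duality}(a), $\chi(r)\chi^{-1}(r)=\chi(r\overline r)$ is a unit. It is therefore enough to show that $v_F(\chi(r))\geq0$ for all $\chi$.

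Use $h$ to view $\Gal(F^h/F)$ inside $G$, and let $I$ be the inertia group. By Proposition~\ref{basic}(b), $\chi$ is trivial on some subgroup $J$ of index $p$ in $I$. The fixed field $N$ of $J$ has ramification index $p$ over $F$. Pick $\tau\in I\setminus J$ and put $\xi:=\chi(\tau)$, so $\xi^p=1$. Writing $r=\sum_sa(s)s^{-1}$, and letting $s$ run over representatives of $G/I$, we get
\[
\chi(r)=\sum_{s}\chi(s)^{-1}\sum_{i=0}^{p-1}\xi^{-i}\tau^i(b_s),\qquad b_s:=\sum_{\sigma\in J}\sigma(a(s))\in N.
\]
Since $v_F(b_s)>-1$ and $v_F(N^\times)=\frac1p\mathbb{Z}$, we have $v_F(b_s)\geq-(p-1)/p$.

Now factor and expand:
\[
\sum_{i=0}^{p-1}\xi^{-i}X^i=\xi\prod_{\eta^p=1,\ \eta\neq\xi}\big((X-1)+(1-\eta)\big)=\sum_{j=0}^{p-1}c_j(X-1)^j.
\]
As $v_F(1-\eta)\geq v_F(p)/(p-1)>1/p$, we have $v_F(c_j)\geq(p-1-j)/p$. Moreover, $\tau$ restricts to an element of the wild inertia group of $N/F$, so $\tau-1$ raises valuations on $N$ by at least $1/p$. Hence
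\[
v_F\big(c_j\cdot(\tau-1)^j(b_s)\big)\geq\frac{p-1-j}{p}+\frac jp-\frac{p-1}{p}=0
\]
for all $j$ and $s$, and so $v_F(\chi(r))\geq0$.
\end{proof}

\section{Factorization of Local Wild Resolvends}\label{dec}

In this section $F$ is local.

\subsection{A Product over a Finite Field}

Let $k$ be a finite field of odd characteristic $p$, and let $F^c[k]$ be the group algebra of its additive group. For $m\in k^\times$, write $x\mapsto x_m$ for the automorphism of $F^c[k]$ induced by $s\mapsto ms$. For $s\in k$, let $c(s)$ be the integer with $|c(s)|<p/2$ that represents $\Tr_{k/\mathbb{F}_p}(s)$.

\begin{prop}\label{product}
Let $\ell\in\Hom(\Omega_F,k)$, let $x\in F_\ell$ be invertible in $F^c[k]$, and put
\[
x^\sharp:=\prod_{m\in k^\times}x_m^{-c(1/m)}.
\]
For any homomorphism $\phi:k\longrightarrow G$, the element $\phi(x^\sharp)$ lies in $F_{\phi\circ\ell}$, and it lies in $\Theta^t_*(g)$ for some $g\in\Lambda(FG)^\times$.
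\end{prop}
\begin{proof}
Let $|k|=p^d$. In $k$ we have
\[
-\sum_{m\in k^\times}m\Tr_{k/\mathbb{F}_p}(1/m)=-\sum_{i=0}^{d-1}\sum_{m\in k^\times}m^{1-p^i}=1,
\]
because only $i=0$ contributes. Since $x_m\in F_{m\ell}$, it follows that $x^\sharp\in F_\ell$. This gives the first claim.

The characters of $k$ are $\chi_t(s):=\zeta_p^{c(ts)}$ for $t\in k$. For $s\in k^\times$, put $y_s:=\chi_{1/s}(x)^{-1}$. Then
\[
\chi_t(x^\sharp)=\prod_{m\in k^\times}\chi_{tm}(x)^{-c(1/m)}=\prod_{s\in k^\times}y_s^{c(ts)}.
\]
For $t\neq0$ the last step is the substitution $s=1/(tm)$. For $t=0$ both products are $1$, as $c$ is an odd function. Comparing character values, we conclude that
\[
\phi(x^\sharp)=\prod_{s\in k^\times}[y_s,\phi(s)].
\]
For $\omega\in\Omega_F$, the element $\omega(\chi_t(x))=\chi_{\kappa(\omega)t}(\omega(x))$ equals $\chi_{\kappa(\omega)t}(x)$ up to a $p$-th root of unity. So $\omega(y_s^p)=y_{s/\kappa(\omega)}^p$, and therefore
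\[
g(w):=\prod_{s\in k^\times,\ \phi(s)=w}y_s^p\qquad(w\in G)
\]
defines an element of $\Lambda(FG)^\times$. Each $\phi(s)$ has order $p$ or contributes the factor $[y_s,1]=1$. Hence $\phi(x^\sharp)\in\Theta^t_*(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{decomp}}

\begin{proof}
Let $h^{nr}$ be the unramified homomorphism that agrees with $h$ on a fixed lift of Frobenius, and put $\ell:=h(h^{nr})^{-1}$. Then $\ell$ agrees with $h$ on inertia, so it is wildly and weakly ramified. It kills the lift, so its image is the inertia group $I\subset G$ of $h$. By Proposition~\ref{basic}(b), we may identify $I$ with the additive group of a finite field $k$. The characteristic $p$ is odd because it divides $|G|$.

View $\ell$ as a homomorphism to $k$, and let $x$ generate $A_\ell$ over $\OO_F[k]$. By Theorem~\ref{units}, the character values of $x$ are units. Proposition~\ref{product}, with $\phi$ the inclusion, gives an element $\theta:=x^\sharp$ of $F_\ell$ lying in some $\Theta^t_*(g)$. By the definition of $x^\sharp$, its character values are units too.

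Let $u$ generate $A_{h^{nr}}$. Then $u\in(\OO_{F^c}G)^\times$ by Proposition~\ref{basic}(a) and Lemma~\ref{duality}(a). The element $\gamma:=ru^{-1}\theta^{-1}$ is fixed by $\Omega_F$, and its character values are units by Theorem~\ref{units}. Thus $\gamma\in\MM(FG)^\times$.
\end{proof}

\section{Construction of a Tame Twist}\label{glob}

\subsection{Approximation}

\begin{lem}\label{approx}
Let $S$ be a finite set of finite primes of $K$ containing those that divide $|G|$. For each $\pp\in S$, let $g_\pp\in\Lambda(K_\pp G)^\times$ and $\theta_\pp\in\Theta^t_*(g_\pp)$. Then there are $g\in\Lambda(KG)^\times$ and $\theta\in\Theta^t_*(g)$ such that
\begin{enumerate}[(1)]
\item $\theta\in\theta_\pp\cdot(\OO_{K_\pp}G)^\times$ for $\pp\in S$;
\item $v_\pp(\theta)>-1/2$ for $\pp\notin S$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the elements $s_i$ represent the $\Omega_K$-orbits of $G(-1)$. Evaluation at them identifies $\Lambda(KG)$ with the product of the fields $E_i:=K(\zeta_{|s_i|})$. Since $\Lambda(K_\pp G)=K_\pp\otimes_K\Lambda(KG)$, weak approximation gives $g\in\Lambda(KG)^\times$ as close as we wish to $g_\pp$ for all $\pp\in S$.

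Every ray class of a number field contains a set of primes of positive Dirichlet density \cite[Chapter VII, Theorem 13.2]{N}, and so infinitely many primes of degree one. Apply this in $E_i$ to the prime-to-$S$ part of the ideal $(g(s_i))$, with a high power of $\prod_{\pp\in S}\pp$ as modulus. After multiplying $g(s_i)$ by an element close to $1$ at all primes above $S$, this part becomes a single prime of degree one. The prime $\mathfrak{q}_i\notin S$ of $K$ below it splits completely in $E_i$, and we may take the $\mathfrak{q}_i$ to be distinct. Let $\theta=\prod_s[y_s,s]$ be any element of $\Theta^t_*(g)$.

Let $\pp\in S$. The values of $g/g_\pp$ are close to $1$, and so they have roots close to $1$. Hence $\Theta^t_*(g/g_\pp)$ contains an element $\varepsilon$ with $v_\pp(\varepsilon-1)>0$. For $\omega\in\Omega_{K_\pp}$, the quotient $\omega(\varepsilon)/\varepsilon$ lies in $G$ and is congruent to $1$, so it equals $1$. Thus $\varepsilon\in(\OO_{K_\pp}G)^\times$. As $\theta\in\theta_\pp\varepsilon G$, this proves (1).

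Let $\pp\notin S$. The values of $g$ on the orbit of $s_i$ are the $\delta(g(s_i))$, one for each $\delta\in\Gal(E_i/K)$. By the choice of the $\mathfrak{q}_i$, we get $v_\pp(g(s))=0$ for all $s\in G$ with at most one exception, for which $v_\pp(g(s))=1$. Since $\pp\nmid|G|$, formula (\ref{symbol}) gives
\[
v_\pp([y_s,s])\geq-\frac{|s|-1}{2|s|}\,v_\pp(g(s)),
\]
and (2) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{equal}}

\begin{proof}
Let $h\in\Hom(\Omega_K,G)$ be weakly ramified. Let $S$ consist of the primes that divide $|G|$ or ramify in $K_h/K$. At each wild prime $\pp$, use Theorem~\ref{decomp} to write
\[
A_{h_\pp}=\OO_{K_\pp}G\cdot\gamma_\pp u_\pp\theta_\pp.
\]
At all other primes put $\gamma_\pp=\theta_\pp=1$. Take $\theta$ from Lemma~\ref{approx}, say $\theta\in K_f$, and set $h':=hf^{-1}$. Then $\theta K_{h'}=K_h$. We claim that, for every $\pp$, the homomorphism $h'_\pp$ is tame and
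\begin{equation}\label{compare}
A_{h_\pp}=\gamma_\pp\theta A_{h'_\pp}.
\end{equation}

If $h_\pp$ is wild, then Lemma~\ref{approx}(1) shows that $\Omega_{K_\pp}$ acts on $\theta$ and on $\theta_\pp$ through the same homomorphism. So $h'_\pp$ is the unramified homomorphism attached to $u_\pp$, and $A_{h'_\pp}=\OO_{K_\pp}G\cdot u_\pp$. Now (\ref{compare}) follows from Lemma~\ref{approx}(1).

If $\pp\in S$ and $h_\pp$ is tame, then $\theta\in(\OO_{K_\pp}G)^\times$. So $h'_\pp=h_\pp$, and (\ref{compare}) holds.

If $\pp\notin S$, then $h_\pp$ is unramified, and $h'_\pp$ is tame because $\pp\nmid|G|$. Lemma~\ref{approx}(2) and Proposition~\ref{basic}(a) give $\overline\theta A_{h_\pp}\subset A_{h'_\pp}$. By Lemma~\ref{duality}(b) this is an equality, which is (\ref{compare}).

Every $\gamma_\pp$ is a unit of the local maximal order. So the two lattices $\MM(KG)A_h$ and $\theta\MM(KG)A_{h'}$ in $K_h$ have the same completions, and they are equal. Since $A_h$ is locally free, $\MM(KG)A_h$ is isomorphic to $\MM(KG)\otimes_{\OO_KG}A_h$, and likewise for $h'$. Therefore $\Psi(\cl(A_h))=\Psi(\cl(A_{h'}))$. This proves $\Psi(\mathcal{A}(\OO_KG))\subset\Psi(\mathcal{A}^t(\OO_KG))$. The opposite inclusion holds because tame homomorphisms are weakly ramified.
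\end{proof}

\section{A Refinement over the Group Ring}\label{refine}

To prove Theorem~\ref{strong}, we apply Proposition~\ref{product} to a better element $x$. It will be a unit of a ring whose elements all have valuation greater than $-1$.

Let $F$ be local with $p$ odd. Let $\varpi$ be a uniformizer, let $k$ be the residue field, and let $q:=|k|$. Let $T:k\longrightarrow\OO_F$ be the Teichm\"uller map, so $T^q=T$. Choose $z\in F^c$ with
\[
z^q-z=\varpi^{-1}.
\]
Then $v_F(z)=-1/q$, so $L:=F(z)$ is totally ramified of degree $q$ over $F$, with uniformizer $1/z$. Put $Y:=T/z$, and consider the ring of functions
\[
H:=\OO_L[Y]\subset\Map(k,\OO_L).
\]
It is finite over $\OO_L$ and $Y^q=z^{1-q}Y$. Hence it is a complete local ring with maximal ideal $\mathfrak{n}:=(1/z,Y)$.

Artin--Schreier equations in characteristic zero go back to MacKenzie and Whaples; see \cite{BE} for their use with elementary abelian groups. The ring $H$ and the homogeneity argument in Lemma~\ref{ring} are modeled on Raynaud's group schemes \cite{R}.

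\subsection{A Ring of Resolvends}

\begin{lem}\label{roots}
There are a surjective $\ell\in\Hom(\Omega_F,k)$ with $F^\ell=L$ and a function $Z\in zH$ such that $\omega(z)=Z(\ell(\omega))$ for all $\omega\in\Omega_F$. Moreover, $\ell$ is wildly and weakly ramified.
\end{lem}
\begin{proof}
Write $(1+U+V)^q=1+U^q+V^q+pQ(U,V)$, where $Q\in\mathbb{Z}[U,V]$ has no constant term. For $\varepsilon\in H$, the function $Z:=z+T+\varepsilon=z(1+Y+\varepsilon/z)$ satisfies
\[
Z^q-Z-\varpi^{-1}=\varepsilon^q-\varepsilon+pz^qQ(Y,\varepsilon/z).
\]
Since $pz^q\in\OO_L$, the right side is a polynomial in $\varepsilon$ over $H$ that reduces to $\varepsilon^q-\varepsilon$ modulo $\mathfrak n$. By Hensel's lemma it has a root $\varepsilon\in\mathfrak n$.

With this choice, $Z(s)-z$ is integral with residue $s$. So the $Z(s)\in L$ are $q$ distinct conjugates of $z$, and $L/F$ is Galois. Let $\ell(\omega)$ be the residue of $\omega(z)-z$. This is a homomorphism because $\Omega_F$ acts trivially on the residue field of $L$, and it induces $\Gal(L/F)\simeq k$. If $\ell(\omega)\neq0$, then $v_F(\omega(1/z)-1/z)=2/q$. So the first ramification group is $\Gal(L/F)$ and the second is trivial.
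\end{proof}

Write $\langle s\rangle$ for the element $s\in k$ viewed in $L[k]$, and define
\[
B:=\Big\{z^{q-1}\sum_{s\in k}f(s)\langle-s\rangle\ :\ f\in H\Big\}.
\]
Every $b\in B$ has $v_F(b)>-1$. Also $b_m\in B$ for $m\in k^\times$, as $Y(ms)=T(m)Y(s)$.

\begin{lem}\label{ring}
The set $B$ is a subring of $L[k]$ containing $\OO_F[k]$.
\end{lem}
\begin{proof}
The functions $T^j=z^jY^j$ with $0\leq j<q$ form an $\OO_F$-basis of $\Map(k,\OO_F)$, since their Vandermonde determinant is a unit. This gives $\OO_F[k]\subset B$. It also gives a unique expansion
\[
T(s+t)=T(s)+T(t)+\varpi\sum_{0\leq i,j<q}c_{ij}T(s)^iT(t)^j,\qquad c_{ij}\in\OO_F.
\]
Replacing $(s,t)$ by $(ms,mt)$ shows that $c_{ij}=0$ unless $i+j\equiv1\pmod{q-1}$, that is, unless $i+j\in\{1,q\}$. Divide by $z$. As $\varpi z^{q-1}\in\OO_L$, we find that $Y(s+t)$ is a polynomial over $\OO_L$ in $Y(s)$ and $Y(t)$.

The product of the elements of $B$ given by $f$ and $f'$ is given, in the same way, by the function
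\[
s\mapsto z^{q-1}\sum_{t\in k}f(s+t)f'(-t).
\]
By the above, this lies in $H$ provided that $z^{q-1}\sum_tY(t)^j\in\OO_L$ for all $j\geq0$. For $j=0$ this element is $qz^{q-1}$, which is integral. For $0<j<q-1$ it is zero. For $j\geq q-1$ each of its terms is integral.
\end{proof}

\begin{prop}\label{small}
The element $x:=\sum_sZ(s)^{q-1}\langle-s\rangle$ lies in $F_\ell\cap B^\times$. Consequently $v_F(x^\sharp)>-1$.
\end{prop}
\begin{proof}
Lemma~\ref{roots} gives $x\in F_\ell\cap B$. Then $x\overline x=xx_{-1}$ lies in $F[k]\cap B=\OO_F[k]$, which is a local ring. Newton's identities for $X^q-X-\varpi^{-1}$ give $\sum_sZ(s)^{q-1}=q-1$. So $x\overline x$ has augmentation $(q-1)^2$ and is a unit of $\OO_F[k]$. Hence $x\in B^\times$. It follows that each $x_m$ lies in $B^\times$, and so does $x^\sharp$.
\end{proof}

\subsection{Proof of Theorem~\ref{strong}}

\begin{proof}
First let $h\in\Hom(\Omega_F,G)$ be wildly and weakly ramified. Local reciprocity identifies $\OO_F^\times$ with the inertia subgroup of $\Omega_F^{ab}$, and it maps $1+\varpi^2\OO_F$ onto the second upper ramification group of $F^h/F$ \cite[Chapter XV, \S2]{S}. That group lies in the second lower one, so it is trivial. Also, the inertia group of $F^h/F$ is a $p$-group. So on inertia, $h$ factors through the group
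\[
\OO_F^\times\big/\,T(k^\times)(1+\varpi^2\OO_F),
\]
which has order $q$. The same is true of $\ell$, which maps this group onto $k$ and hence isomorphically. Therefore $h=h^{nr}\cdot(\phi\circ\ell)$ for some homomorphism $\phi:k\longrightarrow G$ and some unramified $h^{nr}$.

Take $x$ from Proposition~\ref{small} and put $\theta:=\phi(x^\sharp)$, so $v_F(\theta)>-1$. By Proposition~\ref{product}, $\theta$ lies in $F_{\phi\circ\ell}$ and in some $\Theta^t_*(g)$. Proposition~\ref{basic} gives $\theta A_{h^{nr}}\subset A_h$, and Lemma~\ref{duality}(b) gives equality. So Theorem~\ref{decomp} holds with $\gamma=1$ and $u=\theta^{-1}r$.

Now make this choice at every wild prime in the proof of Theorem~\ref{equal}. For the global element $\theta$ constructed there, (\ref{compare}) yields $A_h=\theta A_{h'}$ with $h'$ tame. Multiplication by $\theta$ is $\OO_KG$-linear, and it respects the trace forms because $\theta\overline\theta=1$.
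\end{proof}

\end{document}
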